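\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\PC}{PC}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\AC}{AC}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HL}{\mathcal{HL}}
\DeclareMathOperator{\mL}{m\mathcal{L}}
\DeclareMathOperator{\LL}{\mathcal L}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\dom}{dom}

\newcommand{\real}{{\mathbb R}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathbf M}
\newcommand{\e}{{\varepsilon}}
\newcommand{\continuum}{\mathfrak c}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

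\begin{document}

\title[Small maximal spaces of Darboux-like functions]{Small maximal vector spaces of Darboux-like functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximal lineability number $\mL(\F)$ of a class $\F$ of real functions is the least dimension of a maximal vector space contained in $\F$. For the main Darboux-like classes it lies between the additivity $A(\F)$ and $2^\continuum$. Ciesielski, G\'amez-Merino, Pellegrino, and Seoane-Sep\'ulveda asked whether these bounds can be strict. We answer this for each bound and each class on their list. We prove in ZFC that the extendable functions contain a maximal vector space of dimension $\continuum^+$. For the almost continuous, connectivity, and Darboux functions we show that $A(\F)<\mL(\F)<2^\continuum$ is consistent.
\end{abstract}

\maketitle

\section{Preliminaries and background}

Lineability theory searches for large vector spaces inside sets that are not themselves linear; see the survey \cite{Surv}. This paper concerns the question that comes next: \emph{can every vector space contained in such a set be enlarged to one of the largest dimension, or can the process of enlarging stop early?}

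Let $\F\subsetneq\real^\real$ contain the zero function. Consider the cardinals
\begin{align*}
\LL(\F)&=\min\{\kappa\colon \F\text{ contains no vector space of dimension }\kappa\},\\
\mL(\F)&=\min\{\dim V\colon V\text{ is a maximal vector subspace of }\F\},\\
A(\F)&=\min\{|F|\colon F\subset\real^\real\text{ and }g+F\not\subset\F\text{ for all }g\in\real^\real\}.
\end{align*}
The \emph{maximal lineability} number $\mL$ was introduced in \cite{CGPS}. Its successor is the \emph{homogeneous lineability} number $\HL$ of Bartoszewicz and G\l\k{a}b \cite{BG}. The \emph{additivity} $A$ is due to Natkaniec \cite{Na}.

\begin{definition}
A real function $f$ on $X\subset\real^n$ is
\begin{itemize}
\item \emph{Darboux} if it takes connected sets to connected sets;
\item a \emph{connectivity} function if its graph over each connected set is connected;
\item \emph{almost continuous} if each open neighborhood of its graph contains the graph of a continuous function on $X$;
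\item \emph{extendable} if $f=F(\cdot,0)$ for a connectivity function $F$ on $X\times[0,1]$;
\item \emph{peripherally continuous} if each $x\in X$ has arbitrarily small neighborhoods on whose boundaries $f$ is arbitrarily close to $f(x)$.
\end{itemize}
For $X=\real$ these classes are denoted by $\D$, $\Conn$, $\AC$, $\Ext$, and $\PC$.
\end{definition}

We use the following classical facts (see \cite{GN}). We have $\Ext\subset\AC\subset\Conn\subset\D\subset\PC$. On $\real^2$, peripherally continuous functions are connectivity functions. If $f\in\Ext$, then
\begin{equation}\label{scivp}
\begin{minipage}{.85\textwidth}
for every perfect set $K$ lying between two values of $f$ there is a perfect set on which $f$ is continuous and has values in $K$.
\end{minipage}
\end{equation}

For each of the five classes,
\begin{equation}\label{bounds}
A(\F)\le\mL(\F)\le 2^\continuum\qquad\text{and}\qquad\LL(\F)=(2^\continuum)^+;
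\end{equation}
see \cite[Proposition 2.1 and Theorem 3.1]{CGPS}. The first inequality goes back to \cite{GMS,BG}. Ciesielski and Rec\l aw \cite{CR} proved that $A(\Ext)=\continuum^+$ and $A(\PC)=2^\continuum$. Ciesielski and Miller \cite{CM} proved that $A(\AC)=A(\Conn)=A(\D)=e_\continuum>\continuum$, where $e_\continuum$ is the least size of a family $F\subset\real^\real$ such that each $g\in\real^\real$ agrees with some $f\in F$ at fewer than $\continuum$ points.

Later work has computed $A$ and $\LL$ for many Boolean combinations of Darboux-like classes (e.g., \cite{CNRS,AlC}). To our knowledge, nothing beyond \eqref{bounds} has been known about $\mL$ for the five classes. Bartoszewicz and G\l\k{a}b \cite[Question 2]{BG} asked for the values of $\HL(\Ext)$, $\HL(\AC)$, and $\HL(\D)$, among others. The last problem of \cite[Section 3]{CGPS} asks whether $A(\F)<\mL(\F)$ or $\mL(\F)^+<\LL(\F)$ is consistent for any of the five classes. One of the two inequalities must hold when $A(\F)<2^\continuum$, so the real question is which. Table~\ref{table} gives the answer. Its last row is immediate from \eqref{bounds}, and under GCH both inequalities fail for all five classes.

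\begin{table}[h]
\begin{tabular}{c|c|c}
$\F$ & $A(\F)<\mL(\F)$ & $\mL(\F)^+<\LL(\F)$\\ \hline
$\Ext$ & false & equivalent to $\continuum^+<2^\continuum$\\
$\AC,\ \Conn,\ \D$ & independent of ZFC & independent of ZFC\\
$\PC$ & false & false
\end{tabular}
\medskip
\caption{The position of the maximal lineability number.}\label{table}
\end{table}

Perfect sets are nonempty. A \emph{portion} of a perfect set $N\subset\real$ is its nonempty intersection with an open interval. The \emph{gaps} of $N$ are the components of $\real\setminus N$, and $N^\circ$ is $N$ without the endpoints of its gaps. We write $\B_N$ for the family of rational open intervals that meet $N$. Functions are identified with their graphs. A function $g$ is \emph{compatible} with a subspace $V$ of $\F$ if $g+V\subset\F$. For our classes this is the same as $V+\real g\subset\F$.

Section~\ref{sec:glue} contains the gluing lemmas used in both constructions. In Section~\ref{sec:ext} we prove that $\mL(\Ext)=\continuum^+$. Section~\ref{sec:darboux} treats $\AC$, $\Conn$, and $\D$. In both cases we build a small space $V$ so that an unwanted function $g$ is incompatible with a member of $V$ chosen from partial information about $g$. The main difficulty is to show that this information separates $g$ from all of $V$ at once.

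\section{Gluing Darboux-like functions along a perfect set}\label{sec:glue}

The generators of our spaces will be prescribed on the gaps of a perfect set and constructed anew on the set itself. For three of the classes, the usual blocking set argument handles such functions.

\begin{lemma}\label{glueD}
Let $\F\in\{\AC,\Conn,\D\}$ and let $N$ be perfect. Assume that $f\in\real^\real$ has the property defining $\F$ on each compact interval whose interior misses $N$. Assume also that $f$ meets every closed set $E\subset\real^2$ whose projection contains a portion of $N$. Then $f\in\F$.
\end{lemma}

\begin{proof}
It suffices to consider $f$ on a compact interval $[a,b]$ (for $\AC$ see \cite{Na}). The case of $\D$ is clear, as $f$ maps every open interval meeting $N$ onto $\real$.

If $f\restriction[a,b]$ is not almost continuous, there is a closed $E\subset[a,b]\times\real$ that misses $f$, meets every continuous function on $[a,b]$, and projects onto a nondegenerate interval (take a minimal blocking set \cite{KG,Na}). Let $I$ be the closure of the projection. Its interior misses $N$, so some continuous function on $I$ misses $E$. Extending it to $[a,b]$ gives a contradiction.

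If the graph of $f\restriction[a,b]$ is disconnected, then, by the unicoherence of $[a,b]\times\real$, two of its points are separated in this strip by a closed connected set $E$ missing $f$. Let $I$ be the closure of the projection of $E$. Again the interior of $I$ misses $N$, so $f\restriction I$ is connected. Its union with $([a,b]\setminus I)\times\real$ is connected, misses $E$, and contains $f\restriction[a,b]$. This is a contradiction.
\end{proof}

For extendable functions we use a version of the peripheral intervals of Gibson and Roush \cite{GR}.

\begin{definition}
An \emph{arch} of $f\colon[a,b]\to\real$ is a triple $\la l,r,J\ra$, where $a\le l<r\le b$ and $J$ is a compact, possibly degenerate, interval containing $f(l)$ and $f(r)$. Its \emph{length} is $r-l$. Two arches \emph{cross} if, in some order, $l<l'<r<r'$. An \emph{arch system} is a family of arches such that:
\begin{itemize}
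\item[(A1)] for each $\e>0$ only finitely many of them are longer than $\e$;
\item[(A2)] $J\cap J'\ne\varnothing$ whenever $\la l,r,J\ra$ and $\la l',r',J'\ra$ cross;
\item[(A3)] for all $\e>0$ and $x\in[a,b)$, one of them is shorter than $\e$ and satisfies $l\le x<r$ and $J\subset(f(x)-\e,f(x)+\e)$; and symmetrically, with $l<x\le r$, for $x\in(a,b]$.
\end{itemize}
\end{definition}

\begin{lemma}\label{arch}
\begin{enumerate}
\item[(i)] A function on a compact interval is extendable if, and only if, it has an arch system.
\item[(ii)] A function on $\real$ or on a compact interval is extendable if its domain has a locally finite subdivision into compact intervals on which it is extendable.
\item[(iii)] Let $u\colon[a,b]\to\real$ be extendable on each compact subinterval of $(a,b)$. If $u\restriction(a,b)$ takes the value $u(a)$ arbitrarily near $a$ and the value $u(b)$ arbitrarily near $b$, then $u$ is extendable.
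\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{GR}, for every extendable $f\colon[0,1]\to[0,1]$ there are pairs of intervals $\la I_n,J_n\ra$, with $I_n$ relatively open, having the following properties. The lengths of the $I_n$ tend to $0$. The endpoints of $I_n$ are mapped into $J_n$. Each point of the graph lies in rectangles $I_n\times J_n$ of arbitrarily small diameter. Finally, $J_n\cap J_m\ne\varnothing$ whenever $I_n$ and $I_m$ meet and neither contains the other. Identify $\real$ with $(0,1)$, replace each $J_n$ by its closure, and drop the pairs for which the closure contains $0$ or $1$. This gives necessity in (i).

Next, let $f\in\real^\real$ have arch systems on the members of a locally finite subdivision of $\real$, and let $\A$ be their union. We show that $f\in\Ext$. This gives (ii) and sufficiency in (i), since a function on a compact interval can be continued by constants.

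Arches $\la l,x,J\ra$ and $\la x,r,J'\ra$ can be joined into $\la l,r,J\cup J'\ra$. Adding the join preserves (A2), because an arch crossing it either crosses one of its parts or ends at $x$. If (A3) at $x$ is not always witnessed by an arch with $l<x<r$, then for small $\e$ its two witnesses end at $x$ and can be joined. There are only countably many such $x$. Thus, after adding a sequence of joins with lengths tending to $0$, we may assume that (A3) is always witnessed with $l<x<r$.

Over each arch draw the semicircle with diameter $[l,r]$. These form a locally finite family in the open upper half-plane. For $z$ in this half-plane let $\Phi(z)$ be the intersection of the intervals $J$ of all arches passing through $z$, or $\real$ if there are none. Any two such arches cross or have the same ends, so $\Phi(z)$ is a nonempty closed interval. Also $\Phi(z')\supset\Phi(z)$ for $z'$ near $z$. By Michael's theorem \cite{Mi}, $\Phi$ has a continuous selection $F$. Put $F(x,0)=f(x)$ and $F(x,-t)=F(x,t)$. The discs bounded by the arches and their reflections show that $F$ is peripherally continuous on $\real^2$. So $F$ is a connectivity function and $f\in\Ext$.

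For (iii), choose an increasing sequence $\la z_k\colon k\in\mathbb Z\ra$ with limits $a$ and $b$ such that $u(z_k)=u(a)$ for $k<0$ and $u(z_k)=u(b)$ for $k\ge0$. Take the union of arch systems on the intervals $[z_k,z_{k+1}]$. Add $\la a,z_k,\{u(a)\}\ra$ for $k<0$ and $\la z_k,b,\{u(b)\}\ra$ for $k\ge0$. The result is an arch system for $u$.
\end{proof}

\begin{definition}
Let $y,y'\in\real$. A \emph{$\la y,y'\ra$-bump} is a pair $\la Q,u\ra$, where $Q$ is compact with convex hull $[l,r]$, $l<r$, and $u\colon[l,r]\to\real$ is extendable. We require that $y\in u[Q]$ and that $u=y'$ at $l$, at $r$, and on the closure of each component of $[l,r]\setminus Q$. It is a bump \emph{of $f$ in $U$} if $f=u$ on $Q$ and $[l,r]\subset U$.
\end{definition}

\begin{lemma}\label{glueExt}
Let $N$ be perfect and let $f\in\real^\real$ be extendable on each compact interval whose interior misses $N$. If $f$ has a $\la y,y'\ra$-bump in $U$ for all $U\in\B_N$ and $y,y'\in\real$, then $f\in\Ext$.
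\end{lemma}

\begin{proof}
Let $I$ be a compact interval, $q\in\real$, and $\delta>0$. We first find an extendable function $u_I$ on $I$ and a family of disjoint open intervals, the \emph{children} of $I$, such that
\begin{equation}\label{children}
\begin{minipage}{.85\textwidth}
each child is shorter than $\delta$, its closure lies in the interior of $I$, $u_I=q$ on this closure, and $u_I=f$ outside the children.
\end{minipage}
\end{equation}
Consider the maximal subintervals of $I$ whose interiors miss $N$. Put $u_I=f$ on those that have length at least $\delta/4$ or contain an endpoint of $I$. What remains is a finite number of intervals $[a,b]$ in which $N$ accumulates at both ends and meets each open subinterval of length $\delta/4$.

In such an interval choose bumps $\la Q_k,u_k\ra$ of $f$, $k\in\mathbb Z$, whose convex hulls are disjoint, increase with $k$, and converge to $a$ and $b$. Make the hulls and the spaces between consecutive hulls shorter than $\delta$. Use $\la f(a),q\ra$-bumps for $k<0$ and $\la f(b),q\ra$-bumps for $k\ge0$. Put $u_I=u_k$ on the hulls, $u_I=q$ between them, and $u_I=f$ at $a$ and $b$. The children are the components of $(a,b)\setminus\bigcup_kQ_k$. By Lemma~\ref{arch}, $u_I$ is extendable, and \eqref{children} holds.

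Now enumerate the rationals as $q_1,q_2,\dots$ and fix a compact interval $I_0$, the \emph{cell} of generation $0$. For $n\ge1$, apply \eqref{children} with $q=q_n$ and $\delta=2^{-n}$ to each cell of generation $n-1$. The closures of the children are the cells of generation $n$. At their endpoints $f=q_n$.

List all cells as $I_0,I_1,\dots$ and choose an arch system $\A_m$ for $u_{I_m}$ whose arches are shorter than $2^{-m}$. Trim each $\la l,r,J\ra\in\A_m$ as follows. If $l$ lies in a child of $I_m$, move it to the right endpoint of that child. If $r$ lies in a child, move it to the left endpoint. Discard the triple if now $l\ge r$. By \eqref{children}, the trimmed triples are arches of $f$. Both moves are nondecreasing maps and only shrink arches, so two trimmed arches cross only if the original ones did.

Let $\A$ consist of all trimmed arches and of the arches $\la l,r,\{q_n\}\ra$ for the cells $[l,r]$ of generation $n\ge1$. Two members of $\A$ can cross only if they come from the same $\A_m$. Hence (A1) and (A2) hold.

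For (A3), let $x\in I_0$ be different from $\max I_0$. If $x\in[l,r)$ for cells $[l,r]$ of all generations, use those of generations $n$ with $q_n$ close to $f(x)$. Otherwise let $I_m$ be the last such cell. Then $x$ is neither in a child of $I_m$ nor the left endpoint of one. So $u_{I_m}(x)=f(x)$, and witnesses in $\A_m$ with $l\le x<r$ remain witnesses after trimming. The other side is symmetric. Thus $f$ is extendable on $I_0$, and Lemma~\ref{arch} finishes the proof.
\end{proof}

The last lemma produces bumps whose values at each point are under control. It uses the theorem of Brown, Humke, and Laczkovich \cite{BHL} that peripherally continuous Baire one functions on an interval are extendable.

\begin{lemma}\label{bump}
Let $R$ be perfect, $n\ge1$, and $y_0,\dots,y_n\in\real$. For $1\le k\le n$ let $\mathcal P_k$ be a family of perfect subsets of $R$ with a member in every portion of $R$. Then there is a $\la y_0,y_n\ra$-bump $\la Q,u\ra$ with $u$ of Baire class one such that each $x\in Q$ belongs to a member of some $\mathcal P_k$ for which $u(x)$ lies between $y_{k-1}$ and $y_k$.
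\end{lemma}

\begin{proof}
Take an approximately continuous function $\real\to[0,1]$ that vanishes at the dyadic rationals and equals $1$ somewhere in $(0,1)$ (see \cite[Chapter 2]{Br}). Composing it with the Cantor function of a Cantor set $C$, we get a Darboux Baire one function $\beta_C$ onto $[0,1]$ that vanishes off $C^\circ$.

By induction on $k\le n$ we define a compact $Q_k\subset R^\circ$ and a peripherally continuous Baire one function $u_k$ on $\real$ that equals $y_k$ on the closure of each component of $\real\setminus Q_k$. Let $Q_0$ be one point of $R^\circ$ lying in a member of $\mathcal P_1$, and let $u_0\equiv y_0$.

Given $Q_{k-1}$, consider a component $G$ of its complement. In $G\cap R^\circ$ choose Cantor sets $C$, each inside a member of $\mathcal P_k$, whose convex hulls are disjoint and form sequences converging to the finite endpoints of $G$. On $G$ put
\[
u_k=y_k+(y_{k-1}-y_k)\sum\nolimits_C\beta_C .
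\]
On $Q_{k-1}$ put $u_k=u_{k-1}$. Let $Q_k$ be the union of $Q_{k-1}$ and all these sets $C$.

The function $u_k$ is Baire one on $Q_{k-1}$ and on its complement, hence on $\real$. Peripheral continuity needs checking only at $x\in Q_{k-1}$, on each side. If a component $G$ adjoins $x$ on that side, then $u_k$ takes the value $y_{k-1}=u_k(x)$ in $G$ arbitrarily near $x$. Otherwise, a sequence witnessing the peripheral continuity of $u_{k-1}$ can be moved into $Q_{k-1}$, since $u_{k-1}$ is constant on the closed components. Now $Q_n$ and the restriction of $u_n$ to its convex hull are as required.
\end{proof}

\section{Maximal lineability of extendable functions}\label{sec:ext}

\begin{theorem}\label{thExt}
$\mL(\Ext)=\continuum^+$. Equivalently, $\HL(\Ext)=\continuum^{++}$.
\end{theorem}

By \eqref{bounds}, we need only find a maximal subspace of $\Ext$ of cardinality at most $\continuum^+$. We begin with some terminology.

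A set is an \emph{$s_0$-set} if every perfect set has a perfect subset disjoint from it. These sets form a $\sigma$-ideal \cite{Ma}. We say that a function $f$ is
\begin{itemize}
\item \emph{wild} on $X$ if it is continuous on no perfect subset of $X$;
\item \emph{regular} on $X$ if it is wild on no perfect subset of $X$;
\item \emph{tame} on $X$ if for every perfect $R\subset X$ and $\e>0$ there is a portion of $R$ on which, outside an $s_0$-set, $f$ is within $\e$ of a constant.
\end{itemize}
The regular functions and the tame functions form vector spaces. The sum of a wild and a regular function is wild. A function that is tame near all but countably many points of an open set is tame on that set.

A function $f$ that is tame on an open set agrees there with a Borel function outside an $s_0$-set. Indeed, given $\e$, start with a compact subinterval and remove portions as in the definition, one after another, passing to the perfect kernel at each step. The process stops at a countable stage and gives a Borel function within $\e$ of $f$ outside an $s_0$-set. Now let $\e\to0$. In particular, such an $f$ is regular.

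For a subspace $X$ of $\real^\real$, let $\widehat X$ be the space of all $f$ such that all but countably many points have a neighborhood on which $f-w$ is tame for some $w\in X$. By the Lindel\"of property, countably many $w$ suffice. By \eqref{scivp}, an extendable function that vanishes outside an $s_0$-set is zero. Hence
\begin{equation}\label{count}
\text{if $|X|\le\continuum$, then every subspace of $\Ext\cap\widehat X$ has cardinality at most $\continuum$.}
\end{equation}

For each set $D$ that is a portion of some perfect set, fix a homeomorphism $\sigma_D$ between two disjoint Cantor subsets of $D$. A \emph{test set} for $D$ is a set $P\cup\sigma_D[P]$, where $P\subset\dom\sigma_D$ is perfect. Given a test set and a function regular on it, we can pass to a smaller test set on which the function is continuous.

For a perfect set $N$, let $\sim_N$ be the equivalence relation generated by the maps $\sigma_{N\cap U}$, $U\in\B_N$. It is $F_\sigma$ and has countable classes. A subset of $N$ is \emph{$N$-thin} if it contains no two distinct equivalent points. We use Mycielski's theorem \cite{My} in the following form. Given an $F_\sigma$ equivalence relation with countable classes, any countably many perfect sets can be shrunk to pairwise disjoint Cantor sets whose union contains no two distinct equivalent points.

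\subsection*{The construction}
We define an increasing sequence $\la V_i\colon i<\continuum^+\ra$ of subspaces of $\Ext$ of cardinality at most $\continuum$. We start with $V_0=\{0\}$ and take unions at limit stages.

A \emph{request} over $V_i$ is a quadruple $\la N,K,p,Z\ra$. Here $N$ and $K$ are perfect sets, $Z$ is an $F_\sigma$ set, and $p$ is a function that is the union of countably many functions $(w+c)\restriction F$, with $w\in V_i$, $F$ closed, and $c$ continuous on $F$. There are $\continuum$ requests over $V_i$. At each stage $i$ we consider one of them, in such a way that every request that ever appears is considered at cofinally many stages.

A function $g$ \emph{fits} the request at stage $i$ if $p\subset g$ and $g-w$ is wild on $Z$ for all $w\in V_i$. A function $v$ is \emph{admissible} at stage $i$ if there is an $N$-thin set $M$ such that:
\begin{itemize}
\item[(a)] $v+V_i\subset\Ext$;
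\item[(b)] on each gap of $N$, $v$ agrees with a member of $V_i$;
\item[(c)] $v-w$ is unbounded above and below on $P$ whenever $w\in V_i$, $P\subset N$ is perfect, and $|P\setminus M|=\continuum$;
\item[(d)] for each $g$ that fits the request, $v-g$ vanishes off $N$, takes the values $0$ and $1$, and is not continuous with values in $K$ on any perfect subset of~$M$.
\end{itemize}
If there is an admissible function, choose one. Call it $v_i$ and denote its sets $N$ and $M$ by $N_i$ and $M_i$. Otherwise put $v_i=0$ and $N_i=\varnothing$. Let $X_i=V_i+\real v_i$, and let $V_{i+1}$ be a maximal subspace of $\Ext\cap\widehat{X_i}$ containing $X_i$. By \eqref{count}, $|V_{i+1}|\le\continuum$.

Put $V=\bigcup_iV_i$. Each member of $\widehat V$ lies in some $\widehat{V_i}$. So, by the maximality of $V_{i+1}$,
\begin{equation}\label{closed}
\text{every $g\in\widehat V$ that is compatible with $V$ belongs to $V$.}
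\end{equation}

The functions $v_i$ are unbounded on perfect sets in the manner of the family used in \cite{CR} to show that $A(\Ext)\le\continuum^+$. They cannot be unbounded on all perfect sets, as they are extendable. The thinness of the exceptional sets $M_i$ compensates for this and yields the following rigidity property.

\begin{lemma}\label{rigid}
Let $f\in V$ and let $U$ be an open interval.
\begin{enumerate}
\item[(i)] If $f$ is not tame on $U$, then it is not regular on $U$, and it maps each of three disjoint subintervals of $U$ onto $\real$.
\item[(ii)] Let $N$ be a perfect set meeting $U$. Assume that $f$ is regular on $U\setminus N$ and that, for each $U'\in\B_N$ contained in $U$, it is continuous on some test set for $N\cap U'$. Then $f$ is tame on some $U'\in\B_N$ contained in $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that $f$ has \emph{level $j$} on a rational interval $U'$ if $f-av_j-w$ is tame on $U'$ for some $a\in\real$ and $w\in V_j$. Each member of $V_{j+1}$ has level $j$ near all but countably many points. Assume that $f$ has level $j$ on $U'$, with $a$ and $w$ as above. Then:
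\begin{itemize}
\item[(L1)] Near all but countably many points of $U'\setminus N_j$ (of $U'$, if $a=0$), $f$ is tame or has a level less than $j$.
\item[(L2)] If $a\ne0$ and $U''\in\B_{N_j}$ is contained in $U'$, then $f$ is unbounded above and below on every test set for $N_j\cap U''$. In particular, $f$ is not regular on $U''$.
\end{itemize}
Indeed, by (b), near the points considered in (L1) the function $f$ differs from a member of $V_j$ by a tame function. For (L2), shrink the test set so that $f-av_j-w$ is continuous, hence bounded, on it. Since $M_j$ is thin, one of the two halves of the test set has $\continuum$ points outside $M_j$. Now apply (c).

(i) Take the least $j$ such that $f$ has level $j$ on some $U'\subset U$ on which it is not tame. By (L1), $a\ne0$ and $U'$ meets $N_j$. Apply (L2) to three disjoint subintervals of $U'$ meeting $N_j$, and recall that $f$ is Darboux.

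(ii) Suppose that the conclusion fails. Take the least $j$ such that $f$ has level $j$ on some $U'\in\B_N$ contained in $U$. Portions of $N$ are uncountable, so (L1) gives $a\neq0$ and $N\cap U'\subset N_j$. Since $f$ is regular on $U\setminus N$, (L2) gives $N_j\cap U'\subset N$. Thus $N\cap U'=N_j\cap U'$. By (L2), $f$ is unbounded on every test set for $N\cap U'$. Test sets are compact, so this contradicts the assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thExt}]
We show that $V$ is maximal. Suppose that $g\notin V$ is compatible with $V$.

\smallskip\noindent\emph{Step 1: the set $N$.}
Let $J$ be an open interval, possibly unbounded. Suppose that near all but countably many points of $J$ the function $g$ differs from a member of $V$ by a tame function. Continue $g\restriction\overline J$ by constants. The resulting function is in $\widehat V$, and it is compatible with $V$ by Lemma~\ref{arch}. By \eqref{closed}, it belongs to $V$.

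Let $N$ be the set of points near which $g$ agrees with no member of $V$, and let $\B=\B_N$. The previous paragraph shows that $N$ is perfect, that $g$ agrees with a member of $V$ on the closure of each gap of $N$, and that
\begin{equation}\label{nottame}
\text{$g-w$ is not tame on $U$, for any $w\in V$ and $U\in\B$.}
\end{equation}
Write $\sigma_U$ for $\sigma_{N\cap U}$, and fix distinct $x_0,x_1\in N^\circ$.

\smallskip\noindent\emph{Step 2: countably many perfect sets.}
Call $\la w,U\ra\in V\times\B$ \emph{close} if $g-w$ is regular on $U\setminus N$ and, for each $U'\in\B$ contained in $U$, is continuous on some test set for $N\cap U'$. Fix a maximal family of close pairs $\la w_m,U_m\ra$ with the sets $N\cap U_m$ pairwise disjoint. It may be empty. For each $U\in\B$ choose a perfect $P_U\subset\dom\sigma_U$. If $U\subset U_m$, choose it so that $g-w_m$ is continuous on $P_U\cup\sigma_U[P_U]$.

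Next, for each $U\in\B$ contained in some $U_m$, we choose \emph{auxiliary sets}. Put $h=g-w_m$. By Lemma~\ref{rigid}(i), $h$ is tame on $U\setminus N$. So, by \eqref{nottame}, there are $\e>0$ and a perfect $R\subset U\cap N$ such that on no portion of $R$ is $h$ within $\e$ of a constant outside an $s_0$-set. There are two possibilities.

($\alpha$) The function $h$ is wild on a perfect subset of $R$. We take such a subset as the only auxiliary set for $U$.

($\beta$) The function $h$ is regular on $R$. Call a closed set $O\subset[-\infty,\infty]$ \emph{frequent} in a portion of $R$ if each subportion contains a perfect set on which $h$ is continuous with values in $O$. If the union of two closed sets is frequent in a portion, then one of them is frequent in a subportion.

For $z\in\mathbb Q$, let $D_z$ be the closure of the union of all perfect subsets of $R$ on which $h$ is continuous and within $\e/2$ of $z$. By regularity, the Borel set $R\setminus\bigcup_zD_z$ has no perfect subset, so it is countable. Hence some $D_z$ contains a portion of $R$, and $[z-\e/2,z+\e/2]$ is frequent in this portion. So is $[-\infty,\infty]\setminus(z-\e,z+\e)$, by regularity and the choice of $R$. Halving both sets repeatedly, we find distinct $c_U\in\real$ and $c'_U\in[-\infty,\infty]$ such that any closed neighborhoods of $c_U$ and $c'_U$ are frequent in a common portion of $R$.

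By Mycielski's theorem, there is a Cantor set $K\subset(0,1)$ such that $K+c_U$ and $K+c'_U$ are disjoint for all $U$ as in ($\beta$). For each such $U$ choose $\delta_U>0$ and closed neighborhoods $O_U$ of $c_U$ and $O'_U$ of $c'_U$ with
\begin{equation}\label{apart}
\operatorname{dist}\bigl(K+(O_U\cap\real),\,K+(O'_U\cap\real)\bigr)>4\delta_U.
\end{equation}
Let $R_U$ be a portion of $R$ in which both are frequent. In each subportion of $R_U$ cut out by a rational interval, choose two perfect sets on which $h$ is continuous, with values in $O_U$ and $O'_U$, respectively. These are the auxiliary sets for $U$.

Call the sets $P_U$ and the auxiliary sets \emph{basic}. Call the basic sets and the sets $\sigma_U[P_U]$ \emph{listed}. All our choices survive shrinking the basic sets. Thus we may assume that each listed set lies in $N^\circ\setminus\{x_0,x_1\}$ and is of one of two kinds. On a set of the \emph{first kind}, $g-w$ is continuous for some $w\in V$. On a set of the \emph{second kind}, $g-w$ is wild for all $w\in V$. By Mycielski's theorem, we may also assume that the basic sets are pairwise disjoint Cantor sets whose union $T$ is $N$-thin.

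Identify each basic set $P$ with $2^\omega\times2^\omega$, and let $P^s$ be its slice $\{s\}\times2^\omega$. Let $T^s$ be the union of the $s$-slices of all basic sets.

\smallskip\noindent\emph{Step 3: the request.}
Let $p$ be the restriction of $g$ to the union of the closed gaps of $N$, the points $x_0,x_1$, and the listed sets of the first kind. Let $Z$ be the union of the listed sets of the second kind. Choose a stage $i$ at which $\la N,K,p,Z\ra$ is considered. Take $i$ so large that $g$ agrees with a member of $V_i$ on each gap of $N$ and that, for every perfect $P$,
\begin{equation}\label{reflect}
\text{if $g-w$ is bounded on $P$ for some $w\in V$, then this holds for some $w\in V_i$.}
\end{equation}
This is possible since there are only $\continuum$ perfect sets. Clearly $g$ fits the request.

\smallskip\noindent\emph{Step 4: there is an admissible function at stage $i$.}
Put $v=g$ off $N^\circ$, $v(x_0)=g(x_0)$, and $v(x_1)=g(x_1)+1$. Fix a set $B\subset2^\omega$ of cardinality $\continuum$ with no perfect subset. Assign distinct elements $s\in B$ to the quadruples $\la w,U,y,y'\ra\in V_i\times\B\times\real^2$. For each quadruple we make sure that $v-w$ has a $\la y,y'\ra$-bump in $U$. Where necessary, we do so by choosing a bump $\la Q_s,u\ra$ and putting $v=w+u$ on $Q_s$. We then verify that
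\begin{equation}\label{safe}
\begin{minipage}{.85\textwidth}
if $g'$ fits the request, then $v-g'$ is not continuous with values in $K$ on any perfect subset of $Q_s$.
\end{minipage}
\end{equation}

\emph{Case 1: $g-w$ is not regular on $U\setminus N$.} On the components of $U\setminus N$ the function $v-w=g-w$ agrees with members of $V$. By Lemma~\ref{rigid}(i), one component contains points $l<z<r$ at which the values are $y',y,y'$. So $v-w$ already has the required bump, with $Q=[l,r]$, and no $Q_s$ is needed.

\emph{Case 2: $g-w$ is wild on a perfect set $R\subset U$ that is contained in $P^s$ for a basic set $P$, or in some $\sigma_{U'}[P_{U'}^s]$.} Take $\la Q_s,u\ra$ with $Q_s\subset R$ from Lemma~\ref{bump}, with $n=1$. If $g'$ fits the request, then $g'-w$ is wild on $R$. For a listed set of the first kind this holds because $g'=g$ on it, and for one of the second kind it is part of the definition of fitting. Since $u$ is regular, $v-g'=u-(g'-w)$ is wild on $Q_s$, and \eqref{safe} holds.

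\emph{Case 3: neither of the above.} For each $U'\in\B$ contained in $U$, the function $g-w$ is regular on $P_{U'}^s$ and on $\sigma_{U'}[P_{U'}^s]$. So it is continuous on a test set contained in their union. Hence $\la w,U\ra$ is close, and $U\cap U_m$ meets $N$ for some $m$. The function $t=w-w_m=(g-w_m)-(g-w)$ satisfies the assumptions of Lemma~\ref{rigid}(ii) on $U\cap U_m$. Therefore $t$ is tame on some $U'\in\B$ contained in $U\cap U_m$.

Put $h=g-w_m$. If ($\alpha$) held for $U'$, then $g-w=h-t$ would be wild on the $s$-slice of the auxiliary set, and we would be in Case 2. So ($\beta$) holds. Let $\delta=\delta_{U'}$. Choose $\tau\in\real$ and a perfect $R\subset R_{U'}$, the closure of a subportion, such that $|t-\tau|\le\delta$ on $R$ outside an $s_0$-set. Choose $y=y_0,y_1,\dots,y_n=y'$, $n\ge1$, with $|y_k-y_{k-1}|\le\delta$. By \eqref{apart}, for each $k$ there is $O_k\in\{O_{U'},O'_{U'}\}$ such that $y_k+\tau$ is at distance more than $2\delta$ from $K+(O_k\cap\real)$.

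Let $\mathcal P_k$ consist of the $s$-slices of the auxiliary sets for $U'$ that lie in $R$ and are mapped by $h$ into $O_k$. Take $\la Q_s,u\ra$ from Lemma~\ref{bump}. For each $x\in Q_s$ outside an $s_0$-set there is a $k$ with $h(x)\in O_k$ and $|u(x)+t(x)-y_k-\tau|\le2\delta$. Hence
\[
(v-g)(x)=u(x)+t(x)-h(x)\notin K.
\]
The auxiliary sets used here are of the first kind, so any $g'$ that fits the request equals $g$ on $Q_s$. This proves \eqref{safe}.

\smallskip
Let $M$ be the union of the sets $Q_s$. Each $Q_s$ is contained in $T^s$ or in a single set $\sigma_{U'}[P^s_{U'}]$. Thus distinct points of $Q_s$ are equivalent to distinct points of $T^s$. Since $T$ is $N$-thin, the sets $Q_s$ are pairwise disjoint and $M$ is $N$-thin. In particular, $v$ is well defined on $M$.

Every perfect subset of $M$ has a compact perfect subset inside one listed set. The slice parameters of its points form a compact, hence countable, subset of $B$. So it has a perfect subset inside a single $Q_s$. Now (d) follows from \eqref{safe}.

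It remains to define $v$ on $N^\circ\setminus(M\cup\{x_0,x_1\})$. There are $\continuum$ triples $\la P,w,n\ra$ with $P$ and $w$ as in (c) and $n\in\mathbb Z$. By transfinite induction choose for them distinct points $x\in P$ at which $v$ is not yet defined, and put $v(x)=w(x)+n$. Let $v=0$ at all remaining points. Then (c) holds, and (b) is clear. For $w\in V_i$, the function $v-w$ equals the extendable function $g-w$ on the closed gaps of $N$, and it has all the required bumps. So Lemma~\ref{glueExt} gives (a).

\smallskip\noindent\emph{Step 5: the contradiction.}
By Step 4, an admissible function $v_i$ was chosen at stage $i$. Since $g$ is compatible with $V$, we have $v_i-g\in\Ext$. By (d) and \eqref{scivp}, there is a perfect $P\subset N$ on which $v_i-g$ is continuous with values in $K$.

If $|P\setminus M_i|<\continuum$, then one of $\continuum$ disjoint perfect subsets of $P$ lies in $M_i$, contrary to (d). So $|P\setminus M_i|=\continuum$. As $g-v_i$ is bounded on $P$, \eqref{reflect} gives a $w\in V_i$ with $g-w$ bounded on $P$. Then $v_i-w$ is bounded on $P$, contrary to (c).
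\end{proof}

\begin{remark}
The class $\Ext$ contains a space of dimension $2^\continuum$ that is closed under pointwise limits \cite{CGPS}. By Theorem~\ref{thExt}, the statement that every subspace of $\Ext$ extends to one of dimension $2^\continuum$ is equivalent to $2^\continuum=\continuum^+$.
\end{remark}

\section{Maximal lineability of almost continuous, connectivity, and Darboux functions}\label{sec:darboux}

For the remaining three classes, neither bound in \eqref{bounds} is provably attained.

\begin{theorem}\label{thD}
Assume GCH. Let $\mu\ge\omega_3$ be a cardinal with $\cf(\mu)=\omega_1$ or $\cf(\mu)>\omega_2$. There is a cofinality preserving forcing extension in which $\continuum=\omega_2$ and
\[
A(\F)=\omega_3,\qquad\mL(\F)=\mu\qquad\text{for all }\F\in\{\AC,\Conn,\D\}.
\]
In this extension $2^\continuum=\mu^+$ if $\cf(\mu)=\omega_1$, and $2^\continuum=\mu$ otherwise. In particular, taking $\mu=\aleph_{\omega_1}$, it is consistent that $A(\F)<\mL(\F)<2^\continuum$ for all three classes.
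\end{theorem}

The idea of adding a singular number of generic sets, so that each new function is a union of few pieces from small intermediate models, comes from Shelah and Thomas \cite{ST} and Raghavan and Shelah \cite{RS}. They combine it with indecomposable filters obtained from large cardinals. We need no large cardinals.

Let $\M$ be the ground model and let $\M_1$ be obtained from it by adding $\omega_2$ Cohen reals. Order $\Theta=\omega_3\times\mu$ lexicographically. Let $\mathbb P$ be the poset, computed in $\M$, of countable partial functions from $\Theta\times\omega_2$ to $\omega_1$. Our model is $\M_1[G]$, where $G$ is $\mathbb P$-generic over $\M_1$.

The following facts are standard (see \cite{Ku}). Cofinalities are preserved. Over $\M_1$, the poset $\mathbb P$ is $\omega_2$-cc and, by Easton's lemma, adds no countable sequences. So all reals and Borel codes are in $\M_1$. In $\M_1$ we have $2^{\omega_2}=\omega_3$. In $\M_1[G]$ we have $\continuum=\omega_2$, $\mu^\omega=\mu$, and $2^\continuum=(\mu^{\omega_2})^{\M}$, which is the value stated in the theorem.

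We call sets of size at most $\omega_1$ \emph{small}, and ``almost all'' means all but a small set. Identify $\omega_2$ with $\real$ in $\M_1$, so that $G$ gives functions $G_i\colon\real\to\omega_1$, $i\in\Theta$. For $S\subset\Theta$ in $\M$, let $\M_1[S]$ be the extension by $\la G_i\colon i\in S\ra$. Every function $\real\to\real$ lies in some $\M_1[S]$ with $|S|\le\omega_2$. A countable condition leaves a point of every uncountable set free, so
\begin{equation}\label{generic}
\begin{minipage}{.85\textwidth}
if $i\notin S$, then $G_i$ agrees at $\continuum$ points with every function in $\M_1[S]$ from a set of $\continuum$ reals into $\omega_1$.
\end{minipage}
\end{equation}

We fix three objects in $\M_1$. The first is a choice of bijections $\pi_T\colon\omega_1\to T$ for all $T\subset\real$ of size $\omega_1$.

The second is a continuous, strictly increasing chain $\la L_\alpha\colon\alpha<\omega_2\ra$ of subfields of $\real$ of size $\omega_1$, with union $\real$, such that each Borel function maps $L_\alpha$ into itself for all sufficiently large $\alpha$. Each $L_{\alpha+1}\setminus L_\alpha$ contains a coset of $L_\alpha$, so it is dense and has size $\omega_1$. Let $\rho(x)$ be the least $\alpha$ with $x\in L_\alpha$. Then $b(x)\in L_{\rho(x)}$ for every Borel function $b$ and almost all $x$.

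The third is a sequence of functions $\varphi_\xi\colon\real\to\omega_2$, $\xi<\omega_3$, with $\varphi_\xi\ge\rho$. We require that $\varphi_\zeta<\varphi_\xi$ almost everywhere for $\zeta<\xi$, and that each function $\real\to\omega_2$ of $\M_1$ be everywhere below $\varphi_\xi$ for cofinally many $\xi$. By the chain condition, for every $g\in\real^\real$ in $\M_1[G]$,
\begin{equation}\label{dominate}
\text{there are cofinally many $\xi$ such that $g(x)\in L_{\varphi_\xi(x)}$ for all $x$.}
\end{equation}

From now on we work in $\M_1[G]$ and fix $\F\in\{\AC,\Conn,\D\}$.

\begin{lemma}\label{lower}
$A(\F)=\omega_3$ and $\mL(\F)\ge\mu$.
\end{lemma}

\begin{proof}
Choose functions $f_\xi$ with $f_\xi(x)\notin L_{\varphi_\xi(x)}$ for all $x$. By \eqref{dominate}, they witness $e_\continuum\le\omega_3$. So $A(\F)=\omega_3$.

Let $V$ be a subspace of $\F$ of dimension less than $\mu$. Then $|V|<\mu$, so there is an $i\in\Theta$ such that each $f\in V$ lies in some $\M_1[S]$ with $i\notin S$. Put $g(x)=\pi_{L_{\rho(x)}}(G_i(x))$.

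Let $f\in V$, and let $E\subset\real^2$ be a closed set whose projection contains an open interval $I$. Choose a Borel function $k$ on $I$ whose graph lies in $E$. We claim that $f(x)\in L_{\rho(x)}$ for $\continuum$ points $x\in I$. This is clear if $f$ is constant on $I$. Otherwise $f[I]$ contains an interval. For each of the unboundedly many $\alpha$ with $f[L_\alpha]\subset L_\alpha$, choose $x\in I$ with $f(x)\in L_{\alpha+1}\setminus L_\alpha$. Then $\rho(x)>\alpha$, which proves the claim.

For almost all of these points, $k(x)-f(x)\in L_{\rho(x)}$. By \eqref{generic}, $g+f$ meets $E$. So $g+f\ne0$, and $g+f\in\F$ by Lemma~\ref{glueD} with $N=\real$. Thus $g\notin V$ is compatible with $V$, and $V$ is not maximal.
\end{proof}

If $\cf(\mu)>\omega_2$, this proves the theorem. So assume that $\cf(\mu)=\omega_1$.

\subsection*{The construction}
For $\xi<\omega_3$, let $\G_\xi$ be the family of partial functions from $\real$ to $\real$ that belong to $\M_1[\xi\times\nu]$ for some $\nu<\mu$. By GCH in $\M$, $|\G_\xi|\le\mu$. For each $g\in\real^\real\cap\M_1[\xi\times\mu]$,
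\begin{equation}\label{pieces}
\text{$\real$ is an increasing union of sets $X_\alpha$, $\alpha<\omega_1$, with $g\restriction X_\alpha\in\G_\xi$.}
\end{equation}
Indeed, fix a name for $g$ and an increasing sequence $\la\nu_\alpha\colon\alpha<\omega_1\ra$ cofinal in $\mu$. Let $X_\alpha$ consist of the $x$ for which $g(x)$ is decided by a condition in $G$ that uses only indices from $\xi\times\nu_\alpha$. Conditions are countable, so these sets cover $\real$.

A function is \emph{essentially continuous} on $X$ if its restriction to $X\setminus Y$ is continuous for some small $Y$. It then agrees almost everywhere on $X$ with a Borel function.

By recursion on $i\in\Theta$ we define functions $\gamma_i$. Let $\Gamma_i$ be the span of $\{\gamma_j\colon j<i\}$. Let $W_i$ be the space of all $f$ such that $\real$ is covered by countably many closed sets, on each of which $f-\gamma$ is essentially continuous for some $\gamma\in\Gamma_i$. Put $\Gamma=\bigcup_i\Gamma_i$ and $W=\bigcup_iW_i$. Up to equality almost everywhere, each of these spaces has at most $\mu^\omega=\mu$ elements.

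When the recursion reaches $\la\xi,0\ra$, we use the indices $i\in\{\xi\}\times\mu$ to list all triples $\la N_i,h_i,p_i\ra$ in which $N_i$ is perfect, $p_i\in\G_\xi$, and $h_i\in W_{\la\xi,0\ra}$ is taken up to equality almost everywhere. For such $i$ put
\[
T_i(x)=\begin{cases}
L_{\varphi_\xi(x)+1}\setminus\{p_i(x)\}&\text{if }x\in\dom p_i,\\
L_{\varphi_\xi(x)+1}\setminus L_{\varphi_\xi(x)}&\text{otherwise,}
\end{cases}
\qquad\gamma_i(x)=\pi_{T_i(x)}(G_i(x)).
\]
The map $T_i$ and all members of $\Gamma_i$ belong to $\M_1[\{j\colon j<i\}]$.

Next we define subspaces $V_i$ of $\F\cap W_i$, starting with $\{0\}$ and taking unions at limit stages. Call $v$ \emph{admissible} at $i$ if
\[
v=\gamma_i\text{ on }N_i^\circ,\qquad v=h_i\text{ almost everywhere off }N_i,\qquad v+V_i\subset\F.
\]
Such a $v$ belongs to $W_{i+1}$. If there is one, choose it, call it $v_i$, and put $V_{i+1}=V_i+\real v_i$. Otherwise put $V_{i+1}=V_i$. Let $V=\bigcup_iV_i$.

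The next lemma plays the role of Lemma~\ref{rigid}.

\begin{lemma}\label{rigid2}
If $X\subset\real$ has cardinality $\continuum$, then the space of all $\gamma\in\Gamma$ that are essentially continuous on $X$ has countable dimension.
\end{lemma}

\begin{proof}
The \emph{top index} of a nonzero $\gamma\in\Gamma$ is the least $j$ with $\gamma\in\Gamma_{j+1}$. By Gaussian elimination, a subspace of uncountable dimension has members with uncountably many top indices. So, if the lemma fails, there are distinct indices $j_\beta$, functions $\gamma^\beta\in\Gamma_{j_\beta}$, and Borel functions $b_\beta$, for $\beta<\omega_1$, such that almost all $x\in X$ satisfy
\begin{equation}\label{all}
\gamma_{j_\beta}(x)=b_\beta(x)+\gamma^\beta(x)\quad\text{for all }\beta<\omega_1.
\end{equation}
We show that only a small set of points can satisfy \eqref{all}.

For each $\beta$, record $j_\beta$, a code for $b_\beta$, and names in $\M_1$ for $T_{j_\beta}$ and $\gamma^\beta$ that use only indices below $j_\beta$. This is an $\omega_1$-sequence of elements of $\M_1$. By the chain condition, it lies in $\M_1[G\restriction Z]$ for some small $Z\subset\Theta\times\real$ from $\M_1$. Let $x$ be a real that is not the second coordinate of a point of $Z$.

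Force with the remaining coordinates over $\M_1[G\restriction Z]$. Given a condition, choose $\beta$ such that $\la j_\beta,x\ra$ is not in its domain. Extend the condition, using only indices below $j_\beta$, to decide $T_{j_\beta}(x)$ and $\gamma^\beta(x)$. At most one value of $G_{j_\beta}(x)$ now satisfies the $\beta$th equation in \eqref{all}, and we may choose another one. By density, \eqref{all} fails at $x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thD}]
A Darboux function that vanishes almost everywhere is zero. So every subspace of $\F\cap W$ has cardinality at most $\mu$. We will show that every $g$ compatible with $V$ belongs to $W$. Then any maximal subspace of $\F$ containing $V$ has dimension at most $\mu$, and Lemma~\ref{lower} finishes the proof.

Suppose that $g\notin W$ is compatible with $V$. Let $N$ be the set of points near which $g$ agrees with no member of $W$. The space $W$ is closed under patching along countably many closed sets. Hence $N$ is nonempty, the function $h$ equal to $g+1$ off $N$ and to $0$ on $N$ belongs to $W$, and
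\begin{equation}\label{notcont}
\text{$g-\gamma$ is not essentially continuous on any portion of $N$, for any $\gamma\in\Gamma$.}
\end{equation}
In particular, the closed set $N$ is perfect. By \eqref{dominate}, there is a $\xi$ such that $g\in\M_1[\xi\times\mu]$, $h\in W_{\la\xi,0\ra}$, and $g(x)\in L_{\varphi_\xi(x)}$ for all $x$. Let the sets $X_\alpha$ be as in \eqref{pieces}.

\smallskip\noindent\emph{Step 1: one piece of $g$ suffices.}
Fix $U\in\B_N$. Let $\Lambda_\alpha$ be the set of $\gamma\in\Gamma$ such that $g-\gamma$ is essentially continuous on $U\cap N\cap X_\alpha$. These sets decrease with $\alpha$, and each is empty or an affine subspace. For large $\alpha$ the set $U\cap N\cap X_\alpha$ has cardinality $\continuum$. Then, by Lemma~\ref{rigid2}, $\Lambda_\alpha$ lies in an increasing union of countably many finite dimensional spaces. The traces of the $\Lambda_\alpha$ on each of these stabilize, so the sequence $\la\Lambda_\alpha\colon\alpha<\omega_1\ra$ is eventually constant.

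Suppose that some $\gamma$ lies in all $\Lambda_\alpha$. The union of the $\omega_1$ exceptional small sets is small, and every convergent sequence lies, together with its limit, in a single $X_\alpha$. So $g-\gamma$ is essentially continuous on $U\cap N$, contrary to \eqref{notcont}. Hence $\Lambda_\alpha$ is eventually empty. Since $\B_N$ is countable, there is a set $X=X_\alpha$ such that
\begin{equation}\label{separate}
\text{$g-\gamma$ is not essentially continuous on $U\cap N\cap X$, for any $\gamma\in\Gamma$ and $U\in\B_N$.}
\end{equation}
Choose $i\in\{\xi\}\times\mu$ with $N_i=N$, $p_i=g\restriction X$, and $h_i=h$ almost everywhere.

\smallskip\noindent\emph{Step 2: there is an admissible function at $i$.}
Let $v=\gamma_i$ on $N^\circ$ and $v=g+1$ elsewhere. Let $w\in V_i$. On the closed gaps of $N$, the function $v+w$ agrees with $g+w+1\in\F$. By Lemma~\ref{glueD}, it remains to show that $v+w$ meets each closed set $E\subset\real^2$ whose projection contains a portion $U\cap N$.

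By the Baire category theorem, we may shrink $U\in\B_N$ and $E$ so that $E$ is compact and $w-\gamma$ is essentially continuous on $U\cap N$ for some $\gamma\in\Gamma_i$. Let $b$ be a Borel function equal to $w-\gamma$ almost everywhere on $U\cap N$. For $x\in U\cap N$, let $k_-(x)$ and $k_+(x)$ be the least and the greatest point of the section of $E$ over $x$. These functions are lower and upper semicontinuous, respectively. So they are continuous on the set where they coincide.

Let $Y$ be the set of $x\in U\cap N^\circ\cap X$ for which at least one of the numbers $k_\pm(x)-\gamma(x)-b(x)$ differs from $p_i(x)=g(x)$. Let $\tau(x)$ be the smaller such number. If $Y$ were small, we would have $k_-=k_+=g+w$ almost everywhere on $U\cap N\cap X$. Then $g+\gamma=k_+-(w-\gamma)$ would be essentially continuous there, contrary to \eqref{separate}. So $|Y|=\continuum$.

For almost all $x$, the field $L_{\varphi_\xi(x)+1}$ contains $k_\pm(x)$, $b(x)$, and $\gamma(x)$. Thus $\tau(x)\in T_i(x)$ for almost all $x\in Y$. Also $\tau\in\M_1[\{j\colon j<i\}]$. By \eqref{generic}, $\gamma_i(x)=\tau(x)$ for $\continuum$ points $x\in Y$. At almost all of them $w(x)=\gamma(x)+b(x)$, and so $\la x,v(x)+w(x)\ra\in E$. Hence $v$ is admissible.

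\smallskip\noindent\emph{Step 3: the contradiction.}
By Step 2, a function $v_i$ was chosen at stage $i$. Since $g$ is compatible with $V$, the function $v_i-g$ is Darboux. On each closed gap of $N$ it equals $1$ almost everywhere, hence everywhere. On $N^\circ$ it equals $\gamma_i-g$. This has no zero, because $g(x)\notin T_i(x)$ for every $x$. However, by \eqref{generic}, $\gamma_i-g$ takes both values $1$ and $-1$ on $N^\circ\cap X$, a set of cardinality $\continuum$ by \eqref{separate}. So $v_i-g$ is not Darboux.
\end{proof}

\begin{remark}
The cofinality of $A(\D)$ is always greater than $\continuum$ \cite{CM}. Theorem~\ref{thD} shows that the cofinality of $\mL(\D)$ can be less than $\continuum$. Also, the inequality $\HL(\F)\le A(\F)^+$ of \cite[Question 1]{BG} was refuted in \cite{CGPS} by a family built for that purpose. We now see that it can fail for the Darboux functions themselves.
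\end{remark}

Our model for $\mL(\F)<2^\continuum$ needs a singular value of $\mL(\F)$, and it gives the same value for all three classes. We do not know the answers to the following questions.

\begin{problem}
Let $\F\in\{\AC,\Conn,\D\}$. Is $A(\F)=\mL(\F)<2^\continuum$ consistent? Is $\mL(\F)<2^\continuum$ consistent with the continuum hypothesis?
\end{problem}

\begin{problem}
Does ZFC prove that $\mL(\AC)=\mL(\Conn)=\mL(\D)$?
\end{problem}

\end{document}
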